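\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vn}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Curve diffusion and straightening flows: a short proof]
{A short proof of convergence for curve diffusion and straightening flows
on parallel lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider plane curves that meet two parallel lines orthogonally, with no
curvature flux, and move by curve diffusion or by the free elastic flow.
G.~Wheeler and V.-M.~Wheeler proved exponential convergence to a segment when
$L\int k^2\,ds$ is initially less than $2\pi/9$, respectively at most $\pi$.
We give one short, elementary proof for both flows, valid whenever
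$L\int k^2\,ds<6$. A separate Fourier series estimate extends the result to the
optimal range $L\int k^2\,ds\le\pi^2$.
\end{abstract}
\maketitle

\section{Introduction}

Curve diffusion and the free elastic flow are the one-dimensional versions of
surface diffusion and Willmore flow. Being of fourth order, they have no maximum
principle, and they are usually studied through integral estimates in the manner
of Dziuk, Kuwert and Sch\"atzle \cite{DKS}. For curves with free boundary on two
parallel lines, G.~Wheeler and V.-M.~Wheeler \cite{WW} showed that straight
segments are stable under both flows, with explicit conditions on the initial
curvature. Flows of higher order in this setting are treated in \cite{MWW}, a
larger basin of attraction for the elastic flow is obtained in \cite{DGNWW}, and
complete curves of infinite length are studied in \cite{MR}. Our aim is a simple
proof of the two main theorems of \cite{WW}.

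Fix two distinct vertical lines $\eta_-,\eta_+$ in the plane. For an immersion
$\gamma:[-1,1]\to\R^2$ let $\partial_s=|\gamma_x|^{-1}\partial_x$ and
$\tau=\gamma_s$, let $\nu$ be the anticlockwise rotation of $\tau$ by $\pi/2$,
and define the curvature by $\tau_s=k\nu$. The flows are
\begin{equation}
\label{flow}
\gamma_t=-F\nu\,,\qquad F=k_{ss}+\frac\sigma2k^3\,,
\end{equation}
where
\begin{itemize}
\item[(CD)] $\sigma=0$ gives the curve diffusion flow;
\item[(FE)] $\sigma=1$ gives the free elastic flow.
\end{itemize}
Neither depends on the sign chosen for $\nu$. The boundary conditions are
\begin{equation}
\label{bc}
\gamma(\pm1)\in\eta_\pm\,,\qquad
\tau(\pm1)\text{ is horizontal}\,,\qquad
k_s(\pm1)=0\,.
\end{equation}
A \emph{solution} is a family of immersions $\gamma:[-1,1]\times[0,T)\to\R^2$,
smooth for $t>0$ and continuous in $C^2$ at $t=0$, that satisfies \eqref{flow}
and \eqref{bc} for $t>0$. It is \emph{maximal} if it has no extension to a longer
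time interval. We write $L$ for the length and set
\[
K=L\int_\gamma k^2\,ds\,,\qquad \omega=\frac1{2\pi}\int_\gamma k\,ds\,.
\]
The initial values of $L$ and $K$ are $L_0$ and $K_0$.

From parabolic theory we need only short-time existence for smooth, compatible
data. We recall the standard reduction to a scalar equation.

\begin{prop}[Local existence]
\label{local}
Let $\gamma_*$ be a smooth immersion satisfying \eqref{bc}, and suppose that all
odd arc-length derivatives of its curvature vanish at $\pm1$. Then $\gamma_*$ is
the initial curve of a solution that is smooth on $[-1,1]\times[0,\varepsilon)$
for some $\varepsilon>0$.
\end{prop}

\begin{proof}
We use the following case of \cite[Theorem 1.1]{MM}. If $a>0$ and $b$ are smooth
functions of $(y,u,u_y,u_{yy},u_{yyy})$, with $y$ in a circle, then
$u_t=-au_{yyyy}+b$ has a unique smooth solution for a short time from any smooth
initial function.

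Parametrise $\gamma_*$ by arc-length $y\in[0,\ell]$. By hypothesis, the even
$2\ell$-periodic extension $k_*$ of its curvature is smooth. Extend $\gamma_*$ to
the curve with curvature $k_*$. For small $|u|$, the curves $\gamma_*+u\nu_*$
have normal velocity $-F$ exactly when $u$ solves an equation of the above form,
with $a=((1-k_*u)^2+u_y^2)^{-2}$. (To define $a$ and $b$ everywhere, truncate
their argument $u$ smoothly.) This equation is $2\ell$-periodic and invariant
under $y\mapsto-y$. By uniqueness, the solution with $u(\cdot,0)=0$ is even about
$0$ and $\ell$, which gives \eqref{bc}. The tangential velocity vanishes at
$y=0,\ell$. We remove it by solving an ordinary differential equation for
diffeomorphisms $[-1,1]\to[0,\ell]$, starting from the arc-length function of
$\gamma_*$.
\end{proof}

\begin{thm}
\label{main}
Let $\gamma$ be a maximal solution of {\rm(CD)} or {\rm(FE)} with $K_0<6$. Then
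$\omega=0$ and $T=\infty$. Moreover, there are $\delta>0$ and a smooth regular
parametrisation $\gamma_\infty$ of a horizontal segment from $\eta_-$ to $\eta_+$
such that
\[
\vn{\gamma(\cdot,t)-\gamma_\infty}_{C^m([-1,1])}\le C_me^{-\delta t}
\qquad\text{for all $m\ge0$ and $t\ge1$.}
\]
\end{thm}

This contains \cite[Theorem 1.2]{WW}, which concerns (CD) with $K_0<2\pi/9$, and
\cite[Theorem 1.4]{WW}, which concerns (FE) with $K_0\le\pi$. As there, the flow
converges without being reparametrised or translated.

The proof rests on one observation. Along both flows
\[
\frac d{dt}\int_\gamma k^2\,ds
=-2\int_\gamma\Big(k_{ss}+\frac\sigma2k^3\Big)\Big(k_{ss}+\frac12k^3\Big)\,ds\,,
\]
and when $\omega=0$ we have $\vn{\frac12k^3}_2\le\frac K6\vn{k_{ss}}_2$. So for
$K<6$ the term $k_{ss}$ dominates in each bracket, and $\int_\gamma k^2\,ds$
decays exponentially from the initial time, whether or not $T$ is finite. One
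differential inequality passes this decay to all derivatives of $k$. Integrating
in time then gives global existence and convergence together.

\subsection{Curve diffusion flow}

The argument for (CD) in \cite{WW} first preserves a bound on $K$. It then
computes the evolution of $\vn{k_{ss}}_2^2$ explicitly, which is where $2\pi/9$
arises. Global existence comes from a Gr\"onwall estimate for the position vector
and a continuation criterion. We need neither that computation, nor that
estimate, nor the criterion. McCoy, Wheeler and Wu \cite[Section 3]{MWW} prove
decay of $\int_\gamma k^2\,ds$ first, as we do, for a family of flows that
includes (CD). They use the general interpolation inequality of \cite{DKS}, and
their smallness constant is not explicit.

\subsection{Elastic flow}

For (FE), the proof in \cite{WW} begins with global existence and uniform bounds.
The classification of free elasticae is used to show that $K$ falls strictly
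below $\pi$, and Barbalat's lemma to show that $k\to0$. Exponential decay starts
only once $k$ is uniformly small. Proposition \ref{decay} replaces this whole
chain.

Deckelnick, Grunau, N\"urnberg, Wheeler and Wheeler \cite{DGNWW} enlarge the
admissible range for (FE) by studying the best constant in
\begin{equation}
\label{quartic}
\int_0^Lu^4\,ds\le CL\int_0^Lu^2\,ds\int_0^Lu_s^2\,ds
\qquad\text{for}\quad\int_0^Lu\,ds=0\,.
\end{equation}
The extremal is a Jacobi elliptic function. The constant is about $0.1623$, which
corresponds to $K\approx12.3$ for curves with $\omega=0$. We do not reach that
level, and no such analysis is needed for Theorem \ref{main}.

\subsection{The optimal threshold}

The proof of Theorem \ref{main} is complete at the end of Section 3. Section 4 is
a supplement, in which we sharpen its first step.

\begin{thm}
\label{sharp}
For both flows, the conclusions of Theorem \ref{main} hold if $K_0\le\pi^2$. The
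constant $\pi^2$ cannot be increased.
\end{thm}

For (FE) this was conjectured in \cite{WW}. In view of \cite{DGNWW} we do not
claim that case as new. We have not found the statement for (CD) in the
literature.

\section*{Acknowledgements}

Several ingredients are taken from \cite{WW}: the evolution equations, the parity
argument at the boundary, the control of $K$ for (FE) through its two factors,
and the control of the parametrisation through $\log|\gamma_x|$. Lemma
\ref{higher} is an elementary form of the interpolation method of \cite{DKS}.
Proving decay before higher regularity follows \cite{MWW}. The inequalities in
Lemma \ref{ineq} are classical. All of these are proved below, so that \cite{MM}
is the only result we quote.

\section{Evolution equations and elementary inequalities}

From now on $\gamma$ is a maximal solution of either flow. We write
\[
k_j=\partial_s^jk\,,\qquad N_j=\vn{k_j}_2\,,
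\]
with norms taken with respect to $ds$. Thus $K=LN_0^2$.

Identify $\R^2$ with $\mathbb C$ and write $\gamma_x=e^{\rho+i\theta}$ with
$\rho,\theta$ real and continuous, so that $\nu=i\tau$ and $k=\theta_s$.
Differentiating \eqref{flow} in $x$ gives $\gamma_{xt}=(kF-iF_s)\gamma_x$, that
is,
\begin{equation}
\label{log}
(\rho+i\theta)_t=kF-iF_s\,.
\end{equation}
Hence
\[
\partial_t\,ds=kF\,ds\,,\qquad
\partial_t\partial_s=\partial_s\partial_t-kF\partial_s\,,\qquad
k_t=-F_{ss}-k^2F\,.
\]
Let $P_r^d$ denote any linear combination, with constant coefficients, of
products $k_{j_1}\cdots k_{j_r}$ with $j_1+\dots+j_r=d$. Since
$\partial_tk_{m+1}=(\partial_tk_m)_s-kFk_{m+1}$, induction gives
\begin{equation}
\label{km}
\partial_tk_m=-k_{m+4}+P_3^{m+2}+P_5^m\qquad(m\ge0)\,.
\end{equation}

\begin{lem}
\label{bdy}
The quantity $\int_\gamma k\,ds$ is constant in time and lies in $\pi\mathbb Z$.
For $t>0$, the function $F_s$ and all $k_j$ with $j$ odd vanish at $x=\pm1$.
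\end{lem}

\begin{proof}
The angles $\theta(\pm1,t)$ lie in $\pi\mathbb Z$, so they are constant. This
gives the first claim. By \eqref{log} it also gives
$0=F_s=k_3+\frac{3\sigma}2k^2k_1$ at the endpoints, so $k_1$ and $k_3$ vanish
there. Suppose that $m$ is odd and that $k_1,k_3,\dots,k_{m+2}$ vanish at the
endpoints for all $t>0$. Every product in $P_3^{m+2}+P_5^m$ has odd total order,
and so contains one of these factors. By \eqref{km}, $k_{m+4}$ vanishes there
too.
\end{proof}

By Lemma \ref{bdy} there are no boundary terms when we integrate by parts in the
following formulae:
\begin{align}
\label{dL}
L'&=\int_\gamma kF\,ds=-N_1^2+\frac\sigma2\int_\gamma k^4\,ds\,,\\
\label{dE}
(N_0^2)'&=-\int_\gamma\big(2kF_{ss}+k^3F\big)\,ds
 =-2\int_\gamma F\Big(k_{ss}+\frac12k^3\Big)\,ds\,,\\
\label{dN}
(N_m^2)'&=-2N_{m+2}^2+\int_\gamma k_m\big(P_3^{m+2}+P_5^m\big)\,ds\,.
\end{align}

\begin{lem}
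\label{ineq}
Suppose $\omega=0$. Then for $t>0$ and $j\ge0$,
\[
{\rm(a)}\ \ N_{j+1}^2\le N_jN_{j+2}\,,\qquad
{\rm(b)}\ \ \vn{k_j}_\infty^2\le2N_jN_{j+1}\,,\qquad
{\rm(c)}\ \ \vn{k}_\infty^2\le\frac L3N_1^2\,.
\]
\end{lem}

\begin{proof}
Since $k_jk_{j+1}$ vanishes at the endpoints,
$N_{j+1}^2=-\int_\gamma k_jk_{j+2}\,ds$, which gives (a). Each $k_j$ has a zero:
it vanishes at the endpoints if $j$ is odd, and has mean zero if $j$ is even.
Integrating $(k_j^2)_s$ from that zero gives (b). For (c), use the arc-length
parameter. As $k$ has mean zero, integration by parts shows that
\[
Lk(s)=\int_0^sr\,k_s(r)\,dr-\int_s^L(L-r)\,k_s(r)\,dr\,.
\]
By the Cauchy--Schwarz inequality,
$L^2k(s)^2\le\frac13\big(s^3+(L-s)^3\big)N_1^2\le\frac13L^3N_1^2$.
\end{proof}

In particular, (c) and (a) give
\begin{equation}
\label{poincare}
N_0^2\le\frac{L^2}3N_1^2\qquad\text{and hence}\qquad N_0\le\frac{L^2}3N_2\,.
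\end{equation}

\section{Curvature decay in $L^2$ and convergence}

The smallness hypothesis is used only in the next proposition.

\begin{prop}
\label{decay}
If $K_0<6$, then with $\delta=(6-K_0)^2/(4L_0^4)$ we have
\begin{equation}
\label{D}
\omega=0\qquad\text{and}\qquad
N_0(t)\le N_0(0)\,e^{-\delta t}\quad\text{for all $t\in[0,T)$.}
\end{equation}
\end{prop}

\begin{proof}
Initially $|\int_\gamma k\,ds|\le\sqrt{K_0}<\pi$, so $\omega=0$ by Lemma
\ref{bdy}. Parts (c) and (a) of Lemma \ref{ineq} give
\[
\frac12\int_\gamma k^4\,ds\le\frac L6N_1^2N_0^2=\frac K6N_1^2\,,\qquad
\frac12\vn{k^3}_2\le\frac L6N_1^2N_0\le\frac K6N_2\,.
\]
Insert these in \eqref{dL} and \eqref{dE}. While $K<6$, the last integral in
\eqref{dE} is at least $(1-K/6)N_2^2$ for (CD), by the Cauchy--Schwarz
inequality, and at least $(1-K/6)^2N_2^2$ for (FE), by the triangle inequality.
So for both flows
\[
L'\le-\Big(1-\frac K6\Big)N_1^2\,,\qquad
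(N_0^2)'\le-2\Big(1-\frac K6\Big)^2N_2^2\,.
\]
Thus $K=LN_0^2$ does not increase while it is below $6$, and so it never reaches
$6$. Therefore $K\le K_0$ and $L\le L_0$ on $[0,T)$, and \eqref{poincare} gives
$(N_0^2)'\le-2\delta N_0^2$.
\end{proof}

Fix $t_0\in(0,T)$ with $t_0\le1$. Constants below may depend on the solution, on
$t_0$ and on $m$, but not on $t$.

\begin{lem}
\label{higher}
Suppose \eqref{D} holds for some $\delta>0$. Then
$\vn{k_m}_\infty\le C_me^{-\delta t}$ on $[t_0,T)$ for every $m\ge0$.
\end{lem}

\begin{proof}
We claim that
\begin{equation}
\label{ode}
(N_m^2)'+3\delta N_m^2\le CN_0^2\,.
\end{equation}
At a time when $k\equiv0$, both sides vanish. At any other time all $N_j$ are
positive by Lemma \ref{ineq}(b), and we define $\lambda>0$ by
$N_{m+2}=N_0\lambda^{m+2}$. Lemma \ref{ineq}(a) says that $\log N_j$ is convex in
$j$. Together with (b), this gives
\[
N_j\le N_0\lambda^j\quad(j\le m+2)\,,\qquad
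\vn{k_j}_\infty\le\sqrt2\,N_0\lambda^{j+\frac12}\quad(j\le m+1)\,.
\]
In each product in \eqref{dN}, estimate $k_m$ and one remaining factor of highest
order in $L^2$. The other factors have order at most $m+1$, and we estimate them
in $L^\infty$. We obtain
\[
(N_m^2)'+3\delta N_m^2\le N_0^2\Big(-2\lambda^{2m+4}+CN_0^2\lambda^{2m+3}
 +CN_0^4\lambda^{2m+2}+3\delta\lambda^{2m}\Big)\,.
\]
Since $N_0\le N_0(0)$, the bracket is at most a fixed polynomial in $\lambda$
with negative leading coefficient. It is therefore bounded above, which proves
\eqref{ode}.

By \eqref{ode} and \eqref{D}, $(e^{3\delta t}N_m^2)'\le Ce^{\delta t}$.
Integrating from $t_0$ gives $N_m\le Ce^{-\delta t}$ for every $m$, and Lemma
\ref{ineq}(b) finishes the proof.
\end{proof}

\begin{prop}
\label{conv}
Suppose \eqref{D} holds for some $\delta>0$. Then the conclusions of Theorem
\ref{main} hold with this $\delta$.
\end{prop}

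\begin{proof}
Put $w=\rho+i\theta$ and $G=kF-iF_s$, so that $\gamma_x=e^w$ and $w_t=G$. By
Lemma \ref{higher}, $F$ and every $\partial_s^jG$ are $O(e^{-\delta t})$,
uniformly in $x$. We show by induction on $m$ that
\begin{equation}
\label{wt}
\vn{w_t}_{C^m([-1,1])}\le C_me^{-\delta t}\qquad\text{on $[t_0,T)$.}
\end{equation}
The case $m=0$ is the bound on $G$. If \eqref{wt} holds for $m-1$, then
integration in time bounds $\rho$ in $C^{m-1}$. Now
$\partial_x^mG=(e^\rho\partial_s)^mG$ is a linear combination of
$\partial_sG,\dots,\partial_s^mG$ whose coefficients are polynomials in
$e^\rho,\partial_x\rho,\dots,\partial_x^{m-1}\rho$. These are bounded, so
\eqref{wt} holds for $m$.

Integrate \eqref{wt} and $|\gamma_t|=|F|\le Ce^{-\delta t}$ in time. As $t\to T$,
whether $T$ is finite or not, $w$ converges in every $C^m$ to some $w_T$, and
$\gamma$ converges uniformly to some $\gamma_T$, with errors $O(e^{-\delta t})$.
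Since $\gamma_x=e^w$, it follows that $\gamma\to\gamma_T$ in every $C^m$ with
error $O(e^{-\delta t})$. The limit is an immersion, because
$\partial_x\gamma_T=e^{w_T}\ne0$. It inherits \eqref{bc} and the vanishing of the
odd derivatives of curvature at the endpoints.

If $T<\infty$, Proposition \ref{local} continues the flow from $\gamma_T$. The
two pieces join smoothly, since \eqref{flow} expresses time derivatives through
space derivatives. This contradicts maximality, so $T=\infty$. By Lemma
\ref{higher} the limit has zero curvature, and by \eqref{bc} it is a horizontal
segment from $\eta_-$ to $\eta_+$.
\end{proof}

Propositions \ref{decay} and \ref{conv} prove Theorem \ref{main}.

\section{Fourier estimates and the optimal threshold}

To enlarge the range of $K_0$ we need only prove \eqref{D} again, with better
constants.

\begin{lem}
\label{fourier}
Suppose $\omega=0$. Then for $t>0$,
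\[
\int_\gamma k^4\,ds\le\frac{5K}{3\pi^2}N_1^2\,,\qquad
\int_\gamma k^2k_s^2\,ds\le\frac{5K}{8\pi^2}N_2^2\,.
\]
\end{lem}

\begin{proof}
Regard these as inequalities for a function $k\not\equiv0$ on $[0,L]$. By scaling
and homogeneity we may take $L=\pi$ and
\[
k=\sqrt2\sum_{n\ge1}a_n\cos ns\,,\qquad\sum a_n^2=1\,.
\]
The coefficients decay rapidly, by Lemma \ref{bdy}. Writing
$\langle\cdot\rangle$ for the mean over $[0,\pi]$, we must show that
$\langle k^4\rangle\le\frac53\sum n^2a_n^2$ and
$\langle k^2k_s^2\rangle\le\frac58\sum n^4a_n^2$.

For $p\ge1$ put $A_p=\sum_{j+n=p}a_ja_n$ and $B_p=\sum_ja_ja_{j+p}$. Note that
$A_1=0$. The function $g=\sum a_ne^{ins}$ satisfies $g^2=\sum A_pe^{ips}$ and
$|g|^2=1+2\sum B_p\cos ps$, so
\[
k^2=|g|^2+\operatorname{Re}g^2=1+\sum(A_p+2B_p)\cos ps\,.
\]
Computing the mean of $|g|^4$ over a period in two ways, and applying the
Cauchy--Schwarz inequality to $B_p$, we find
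\[
\sum A_p^2=1+2\sum B_p^2\,,\qquad B_p^2\le\sum_{n>p}a_n^2\,.
\]
For the first estimate, use $(A_p+2B_p)^2\le\frac43A_p^2+16B_p^2$ when $p\ge2$:
\begin{align*}
\langle k^4\rangle=1+\frac12\sum(A_p+2B_p)^2
&\le\frac53+\frac{10}3\sum_{p\ge1}B_p^2+6\sum_{p\ge2}B_p^2\\
&\le\sum\Big(\frac53(2n-1)+6(n-2)_+\Big)a_n^2\,.
\end{align*}
This is at most $\frac53\sum n^2a_n^2$, because $4(n-2)_+\le(n-1)^2$.

For the second, use $(A_p+2B_p)^2\le\frac54A_p^2+20B_p^2$:
\[
\langle k^2k_s^2\rangle=\frac18\sum p^2(A_p+2B_p)^2
\le\frac58\Big(\frac14\sum p^2A_p^2+4\sum p^2B_p^2\Big)\,.
\]
The sum $\frac p2A_p=\sum_{j+n=p}na_ja_n$ has $p-1$ terms, and
$jn^2\le\frac13j^3+\frac23n^3$. Hence
\[
\frac14\sum p^2A_p^2\le\sum_{j,n}(j+n-1)n^2a_j^2a_n^2\le\sum(2n^3-n^2)a_n^2\,.
\]
Also $4\sum p^2B_p^2\le\sum_n4a_n^2\sum_{p<n}p^3=\sum n^2(n-1)^2a_n^2$. These two
bounds add up to $\sum n^4a_n^2$.
\end{proof}

\begin{rmk}
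The first estimate is \eqref{quartic} with $C=5/(3\pi^2)\approx0.1689$, about
four per cent above the value found in \cite{DGNWW}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{sharp}]
Initially $|\int_\gamma k\,ds|\le\sqrt{K_0}\le\pi$. If $\omega\ne0$, equality
holds throughout, so $k$ is constant and the curve is a semicircle. Its end
tangents are horizontal, so its endpoints lie on one vertical line. This is
impossible, and hence $\omega=0$.

By \eqref{dL}, \eqref{dE} and Lemma \ref{fourier}, for (CD) we have
\[
L'=-N_1^2\,,\qquad
(N_0^2)'=-2N_2^2+3\int_\gamma k^2k_s^2\,ds
\le-\Big(2-\frac{15K}{8\pi^2}\Big)N_2^2\,,
\]
and for (FE) we have
\[
L'\le-\Big(1-\frac{5K}{6\pi^2}\Big)N_1^2\,,\qquad(N_0^2)'=-2\vn{F}_2^2\,.
\]
In both cases $L$ and $N_0$ do not increase while $K<\frac{16}{15}\pi^2$. So
$K\le\pi^2$ and $L\le L_0$ on $[0,T)$. For (CD) this gives
$(N_0^2)'\le-\frac18N_2^2$. For (FE) it gives
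\[
N_0\vn{F}_2\ge-\int_\gamma kF\,ds=-L'\ge\frac16N_1^2\,.
\]
By \eqref{poincare}, $(N_0^2)'\le-N_0^2/(2L_0^4)$ in either case. Thus \eqref{D}
holds with $\delta=1/(4L_0^4)$, and Proposition \ref{conv} applies.

The obstruction above $\pi^2$ is the one pointed out in \cite{WW}. Consider the
unit-speed curve with tangent angle $\theta(s)=s+\varepsilon\sin s$ on $[0,\pi]$.
At both ends its tangent is horizontal and $k_s=0$. Its horizontal displacement
is $-\frac\pi2\varepsilon+O(\varepsilon^2)$, so for small $\varepsilon\ne0$ a
similar copy of it satisfies \eqref{bc}. It has $K=\pi^2(1+\varepsilon^2/2)$ and
$|\omega|=\frac12$. Since $\omega$ is preserved, neither flow can carry it
smoothly to a segment.
\end{proof}

\end{document}
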